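\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}S}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dn}{\partial_{\bm{\nu}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title[Robin eigenvalues in the Dirichlet limit on rough domains]{Sharp rates for Robin eigenvalues in the Dirichlet limit on rough domains}
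\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Robin eigenvalues of a bounded domain of $\R^d$ as the parameter $\alpha$ tends to $+\infty$. On Lipschitz domains they are known to approach the Dirichlet eigenvalues at the rate $1/\alpha$. We remove the regularity assumption: as soon as the first eigenvalue converges, the variation of every eigenvalue, simple or multiple, is asymptotically equal to a torsional rigidity. We then determine the possible rates, which answers a question of Ognibene. On $C^{0,\gamma}$ domains the variation is $O(\alpha^{-\gamma})$, and the exponent is optimal for $d\geq3$. On planar domains with continuous boundary the optimal bound is $\alpha^{-1}\log\alpha$. On simply connected planar domains the optimal exponent is given by the universal integral means spectrum, and it is less than one even for rectifiable Jordan domains. Finally, we identify the remainder of the first order expansion on every Lipschitz domain up to $O(\alpha^{-2})$, and we find its optimal order on $C^{1,\gamma}$ and convex domains.
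\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain, that is, a bounded, connected, open set. We are interested in the Robin problem
\[
-\Delta\varphi=\lambda\varphi\quad\text{in }\Omega,\qquad \dn\varphi+\alpha\varphi=0\quad\text{on }\partial\Omega,
\]
for large positive $\alpha$. As the boundary is arbitrary, we use the weak formulation of Maz'ya and Daners \cite{Daners}. Let $S$ be the restriction of $\mathcal H^{d-1}$ to $\partial\Omega$, and set
\[
Q_\alpha(u):=\int_\Omega|\nabla u|^2\dx+\alpha\int_{\partial\Omega}u^2\ds,\qquad
\V:=\{u\in H^1(\Omega)\cap C(\overline\Omega)\colon Q_1(u)<\infty\}.
\]
The Robin eigenvalues are
\[
\lambda_n^\alpha:=\inf_{\substack{V\subset\V\\ \dim V=n}}\ \max_{u\in V\setminus\{0\}}\frac{Q_\alpha(u)}{\int_\Omega u^2\dx}.
\]
On Lipschitz domains this is the usual definition. The number $\lambda_n^\alpha$ is non-decreasing in $\alpha$ and does not exceed the Dirichlet eigenvalue $\lambda_n$. Our aim is to describe the variation $\lambda_n-\lambda_n^\alpha$ as $\alpha\to+\infty$. We refer to \cite{BFK} for a survey of the Robin problem.

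Let us recall what is known. If $\lambda_n$ is simple, with normalized eigenfunction $\varphi_n$, and $\Omega$ is of class $C^3$, Filinovskiy \cite{Fil} proved that
\begin{equation}\label{eq:known}
\lambda_n^\alpha=\lambda_n-\frac1\alpha\int_{\partial\Omega}(\dn\varphi_n)^2\ds+o\Big(\frac1\alpha\Big).
\end{equation}
Multiple eigenvalues and the next term were treated for $C^\infty$ domains in \cite{BBBT}. Our starting point is the work of Ognibene \cite{Ogn}, who proved \eqref{eq:known}, and its version for multiple eigenvalues, on all Lipschitz domains. He bounded the remainder by $O(\alpha^{-4/3})$ on $C^{1,1}$ and convex domains, and by $O(\alpha^{-2})$ on $C^{2,1}$ domains. Nonlinear analogues were later found for Robin energies on Lipschitz domains \cite{BO} and for the first eigenvalue of the $p$-Laplacian on $C^{1,1}$ domains \cite{BDM}.

These results need the normal derivative to have a suitable integrability. Ognibene asks in \cite[Section 1.3, question (ii)]{Ogn} what happens on domains so rough that the integral in \eqref{eq:known} may diverge. The closest result we know of is due to David, Decio, Engelstein, Filoche, Mayboroda and Michetti \cite{DDE}. On pre-fractal one-sided NTA domains with $d\geq3$, they compare the difference between the total Dirichlet and Robin flows with a sum of squares of harmonic measures. In this paper we answer the question for eigenvalues, and we also find the optimal remainders in \eqref{eq:known}.

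\subsection{Main results}

We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$, and $\delta(x):=\dist(x,\partial\Omega)$ for $x\in\Omega$. We denote by $R$ and $R_\alpha$ the inverses of the Dirichlet and Robin Laplacians on $L^2(\Omega)$ (see Section \ref{sec:prelim}), and we let
\[
\eps(\alpha):=\norm{R_\alpha-R}_{\mathcal L(L^2(\Omega))}.
\]
The torsional rigidity introduced in \cite{Ogn} extends to arbitrary domains as follows.

\begin{definition}
Let $\psi\in H^1_0(\Omega)$ with $\Delta\psi\in L^2(\Omega)$. Its normal derivative is the functional
$\langle\dn\psi,u\rangle:=\int_\Omega(\nabla\psi\cdot\nabla u+u\Delta\psi)\dx$ on $H^1(\Omega)$. We set
\[
T_\alpha(\psi):=\sup_{u\in\V}\big\{2\langle\dn\psi,u\rangle-Q_\alpha(u)\big\},\qquad
J(\psi):=\sup_{u\in\V}\Big\{2\langle\dn\psi,u\rangle-\int_{\partial\Omega}u^2\ds\Big\}.
\]
\end{definition}

By the Riesz theorem, $J(\psi)$ is the least value of $\int_{\partial\Omega}f^2\ds$ among the functions $f\in L^2(\partial\Omega)$ which represent $\dn\psi$ on $\V$, and it is $+\infty$ if there is no such function.

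From now on we fix $n$ and $m$ such that
\[
\lambda_{n-1}<\lambda_n=\dots=\lambda_{n+m-1}<\lambda_{n+m}\qquad(\lambda_0:=0),
\]
and we let $E(\lambda_n)$ be the Dirichlet eigenspace. The eigenvalues, in descending order, of a quadratic form $q\colon E(\lambda_n)\to[0,+\infty]$ are
\begin{equation}\label{eq:minmax}
\inf_{\substack{V\subset E(\lambda_n)\\ \dim V=m-i+1}}\ \sup_{\varphi\in V,\ \norm\varphi=1}q(\varphi),\qquad i=1,\dots,m.
\end{equation}
We denote by $\tau_i(\alpha)$, $\mu_i$ and $e_i(\alpha)$ the eigenvalues of $T_\alpha$, of $J$ and of $\varphi\mapsto\int_{\{\delta<1/\alpha\}}|\nabla\varphi|^2\dx$, respectively. Our first result assumes only that the Dirichlet limit takes place.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded domain such that
\begin{equation}\label{eq:conv}
\lambda_1^\alpha\to\lambda_1\quad\text{as }\alpha\to+\infty.
\end{equation}
Then $\eps(\alpha)\to0$ and, for $i=1,\dots,m$,
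\begin{gather}
\lambda_n-\lambda_{n+i-1}^\alpha=\tau_i(\alpha)\big(1+O(\eps(\alpha))\big),\label{eq:main1}\\
\lim_{\alpha\to+\infty}\alpha\,(\lambda_n-\lambda_{n+i-1}^\alpha)=\mu_i\in[0,+\infty].\label{eq:main2}
\end{gather}
If there are $c,C>0$ such that
\begin{equation}\label{eq:density}
|B(x,s)\setminus\Omega|\geq cs^d\quad\text{and}\quad S(B(x,s))\leq Cs^{d-1}\qquad\text{for all }x\in\partial\Omega,\ 0<s\leq1,
\end{equation}
then \eqref{eq:conv} is automatic, and $\lambda_n-\lambda_{n+i-1}^\alpha\asymp e_i(\alpha)$ for large $\alpha$.
\end{theorem}

Thus, under \eqref{eq:conv}, the expansion \eqref{eq:known} holds whenever its coefficient is finite. When it is infinite, the convergence is slower and \eqref{eq:main1} still gives the leading term.

We next determine how slow the convergence can be. We say that $\Omega$ is of class $C^0$ if it is locally, up to a rotation, the region above the graph of a continuous function. Let $\Sch$ be the class of univalent functions on the unit disc $\D$ with $F(0)=0$ and $F'(0)=1$, and let
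\[
\mathrm B(t):=\sup_{F\in\Sch}\ \limsup_{h\to0}\frac{\log\int_0^{2\pi}|F'((1-h)e^{i\theta})|^t\dd\theta}{\log(1/h)}
\]
be the universal integral means spectrum \cite[Chapter 8]{Pom}. It is finite, convex and non-negative, $\mathrm B(0)=0$, and $\mathrm B(-1)\geq0.127$ by \cite{Kay}. Hence there is exactly one $\kappa_*\in(0,1)$ such that
\[
\kappa_*+\mathrm B(-\kappa_*)=1.
\]

\begin{theorem}\label{thm:rates}
On every bounded domain, $0\leq\lambda_k-\lambda_k^\alpha\leq\lambda_k^2\,\eps(\alpha)$ for all $k\geq1$. Moreover, the following bounds hold for $\alpha\geq2$, with constants independent of $\alpha$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\Omega$ is of class $C^0$ and $\omega$ is a concave modulus of continuity of the graphs, then $\eps(\alpha)\leq C(\omega(1/\alpha)+1/\alpha)$. In particular, if $\Omega$ is of class $C^{0,\gamma}$ with $0<\gamma\leq1$, then $\eps(\alpha)\leq C\alpha^{-\gamma}$.
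\item If $d=2$ and $\Omega$ is of class $C^0$, then $\eps(\alpha)\leq C\alpha^{-1}\log\alpha$.
\item If $d=2$ and $\Omega$ is simply connected, then $\eps(\alpha)\leq C_\kappa\alpha^{-\kappa}$ for every $\kappa<\kappa_*$.
\end{enumerate}
\end{theorem}

The next theorem shows that these rates are sharp, already for the first eigenvalue.

\begin{theorem}\label{thm:sharp}
Let $0<\gamma<1$, and let $\rho$ be any positive function with $\rho(\alpha)\to0$ as $\alpha\to+\infty$.
\begin{enumerate}[label=\rm(\alph*)]
\item If $d\geq3$, there is a $C^{0,\gamma}$ domain for which, along a sequence $\alpha\to+\infty$,
\[
\lambda_1-\lambda_1^\alpha\geq
\begin{cases}\rho(\alpha)\,\alpha^{-\gamma}&\text{if }d\geq4,\\ \rho(\alpha)\,(\alpha\log\alpha)^{-\gamma}&\text{if }d=3.\end{cases}
\]
There is also a $C^0$ domain for which $\lambda_1-\lambda_1^\alpha\geq\rho(\alpha)$ along a sequence.
\item There is a planar $C^{0,\gamma}$ domain for which $\lambda_1-\lambda_1^\alpha\asymp\alpha^{-1}\log\alpha$ for large $\alpha$.
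\item There is a planar Jordan domain with boundary of finite length for which
\[
\limsup_{\alpha\to+\infty}\alpha^\kappa(\lambda_1-\lambda_1^\alpha)=+\infty\quad\text{for every }\kappa>\kappa_*.
\]
\end{enumerate}
\end{theorem}

Finally, we go back to Lipschitz domains. For $f\in L^2(\partial\Omega)$ we let
\[
K_\alpha(f):=\inf_{v\in H^1(\Omega)}\Big\{\int_{\partial\Omega}(f-v)^2\ds+\frac1\alpha\int_\Omega|\nabla v|^2\dx\Big\},
\]
which tends to $0$ as $\alpha\to+\infty$, because traces are dense in $L^2(\partial\Omega)$.

\begin{theorem}\label{thm:rem}
Let $\Omega$ be Lipschitz and let $\varphi_n,\dots,\varphi_{n+m-1}$ be an orthonormal basis of $E(\lambda_n)$. Then
\begin{equation}\label{eq:rem}
\mathcal R_n(\alpha):=\sum_{i=1}^m\Big|\lambda_{n+i-1}^\alpha-\lambda_n+\frac{\mu_i}\alpha\Big|=\frac1\alpha\sum_{i=1}^mK_\alpha(\dn\varphi_{n+i-1})+O(\alpha^{-2}).
\end{equation}
In particular, $\mathcal R_n(\alpha)=O(\alpha^{-2})$ if and only if $\dn\varphi\in H^{1/2}(\partial\Omega)$ for all $\varphi\in E(\lambda_n)$. Moreover,
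\[
\mathcal R_n(\alpha)=\begin{cases}
O(\alpha^{-1-2\gamma})&\text{if $\Omega$ is of class $C^{1,\gamma}$, $0<\gamma<1/2$},\\
O(\alpha^{-2}\log\alpha)&\text{if $\Omega$ is of class $C^{1,1/2}$},\\
O(\alpha^{-2})&\text{if $\Omega$ is of class $C^{1,\gamma}$, $\gamma>1/2$, or if $\Omega$ is convex}.
\end{cases}
\]
The first two orders are attained in every dimension. For every $\rho$ as above there is a $C^1$ domain with $\mathcal R_1(\alpha)\geq\rho(\alpha)/\alpha$ along a sequence.
\end{theorem}

\subsection{Comments on the main results}

\begin{enumerate}
\item Theorem \ref{thm:rem} contains \cite[Theorem 1.1]{Ogn}. It replaces the remainder $O(\alpha^{-4/3})$ by $O(\alpha^{-2})$, and it lowers the regularity needed for the latter from $C^{2,1}$ to $C^{1,\gamma}$ with $\gamma>1/2$, which is the exact threshold. The order $\alpha^{-2}$ is attained by cubes, by separation of variables and the one-dimensional expansion recalled in \cite{Ogn}.
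\item Assumption \eqref{eq:conv} can fail. This happens if we remove from a ball a compact subset with positive capacity and zero $\mathcal H^{d-1}$ measure. It holds in all three cases of Theorem \ref{thm:rates}.
\item By convexity, $\kappa_*\geq1/(1+\mathrm B(-1))$. The bound $\mathrm B(-1)\leq0.403$ of \cite{HS} gives $\kappa_*>0.71$, and the bound $\mathrm B(-1)<1/4$ of the recent preprint \cite{OAI} gives $\kappa_*>4/5$. Our proofs use neither of them.
\end{enumerate}
Two endpoint questions remain open.
\begin{enumerate}[label=(\roman*)]
\item For $C^{0,\gamma}$ domains in $\R^3$ we find the optimal exponent, but our upper and lower bounds differ by the factor $(\log\alpha)^\gamma$.
\item We do not know whether Theorem \ref{thm:rates}(c) holds for $\kappa=\kappa_*$.
\end{enumerate}

\subsection{Conventions}
The letters $c$ and $C$ denote positive constants independent of $\alpha$, and $a\asymp b$ means $cb\leq a\leq Cb$. We always assume $\alpha\geq1$. The extension of $u$ by zero outside $\Omega$ is denoted by $\tilde u$. The classical results that we use are stated in Appendix \ref{sec:app} as (F1)--(F8).

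\section{Sketch of the proof}

The argument of \cite{Ogn} is based on approximate eigenfunctions. We work instead with the operator $D_\alpha:=R_\alpha-R$. It is non-negative, and its quadratic form on $E(\lambda_n)$ is $\lambda_n^{-2}T_\alpha$. For a non-negative perturbation, first order perturbation theory has a small \emph{relative} error on each branch, even if the branches have different orders of magnitude. We use this fact in the following form.

\begin{lemma}\label{lem:pert}
Let $R,D\geq0$ be compact self-adjoint operators on a Hilbert space, and let $\theta_k(\cdot)$ denote the $k$-th largest eigenvalue. Let $\theta=\theta_n(R)=\dots=\theta_{n+m-1}(R)>0$ have multiplicity $m$, eigenprojection $P$, and distance $\Lambda$ from the rest of the spectrum. Let $d_1\geq\dots\geq d_m$ be the eigenvalues of $PDP$ on the range of $P$. If $\norm D\leq\Lambda/8$, then
\[
|\theta_{n+i-1}(R+D)-\theta-d_i|\leq\frac{4\norm D}{\Lambda}\,d_i,\qquad i=1,\dots,m.
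\]
\end{lemma}

\begin{proof}
Assume $D\neq0$, and let $\eta:=4\norm D/\Lambda\leq1/2$ and $P^\perp:=I-P$. The Cauchy--Schwarz inequality for the form of $D$ gives
$2|(DPx,P^\perp x)|\leq\eta(DPx,Px)+\frac\Lambda4\norm{P^\perp x}^2$. Therefore
\[
R+(1-\eta)PDP-\tfrac\Lambda2P^\perp\leq R+D\leq R+(1+\eta)PDP+\tfrac\Lambda2P^\perp.
\]
The two outer operators commute with $P$. On the range of $P$ their eigenvalues are $\theta+(1\mp\eta)d_i\in[\theta,\theta+\Lambda/4]$. On its complement they have $n-1$ eigenvalues in $[\theta+\Lambda/2,\infty)$, and the rest of their spectrum lies in $(-\infty,\theta-\Lambda/2]$. The claim follows from the min-max principle.
\end{proof}

This leads to \eqref{eq:main1}, and the remaining work is to estimate $D_\alpha$. We do so in two ways. First, we bound $R_\alpha$ by the Dirichlet resolvent of a $C/\alpha$-neighbourhood of $\Omega$. This works on every domain, because the ball average of a positive superharmonic function is a Robin supersolution whatever the direction of the normal. Second, we bound $T_\alpha(\psi)$ by the energy of $\psi$ in the layer $\{\delta<1/\alpha\}$, which in the plane we estimate by conformal mapping.

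The lower bounds come from test functions. The examples for Theorem \ref{thm:sharp} are families of thin cones, an inward cusp, and rectifiable pieces cut out of nearly extremal conformal maps.

\section{Preliminaries on \texorpdfstring{$T_\alpha$}{the torsional rigidity}}\label{sec:prelim}

We begin with two substitutes for integration by parts.

\begin{lemma}\label{lem:slice}
Let $u\in\V$, let $h\in\R^d$, and let $X$ be a $C^1$ vector field in a neighbourhood of $\overline\Omega$. Then
\begin{gather}
\norm{\tilde u(\cdot+h)-\tilde u}^2\leq8|h|^2\int_\Omega|\nabla u|^2\dx+8|h|\int_{\partial\Omega}u^2\ds,\label{eq:transl}\\
\Big|\int_\Omega\dive(u^2X)\dx\Big|\leq2d\int_{\partial\Omega}u^2|X|\ds.\label{eq:div}
\end{gather}
\end{lemma}

\begin{proof}
Fix a direction. For almost every line $\ell$ with this direction, $u$ is absolutely continuous on the closure of each component of $\ell\cap\Omega$. If the segment $I=[x,x+h]$ meets $\partial\Omega$, then each endpoint of $I$ that lies in $\Omega$ is joined to a point of $I\cap\partial\Omega$ within $I\cap\Omega$. Otherwise $I$ lies in $\Omega$ or in its complement. In all cases, for almost every $x$,
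\[
|\tilde u(x+h)-\tilde u(x)|^2\leq8|h|\int_{I\cap\Omega}|\nabla u|^2\dd\mathcal H^1+8\sum_{I\cap\partial\Omega}u^2.
\]
We integrate in $x$ and use (F1) to get \eqref{eq:transl}. Similarly, on almost every line $\ell$ parallel to the $k$-th axis,
$|\int_{\ell\cap\Omega}\partial_k(u^2X_k)|\leq2\sum_{\ell\cap\partial\Omega}u^2|X|$. Then (F1) and a sum over $k$ give \eqref{eq:div}.
\end{proof}

Taking $|h|>\diam\Omega$ in \eqref{eq:transl}, we find $\norm u^2\leq CQ_\alpha(u)$. By \eqref{eq:transl} and the Kolmogorov--Riesz theorem, the inclusion $\V\subset L^2(\Omega)$ extends to a compact map $j$ on the completion of $(\V,Q_\alpha)$. The inverse of the Robin Laplacian is $R_\alpha:=jj^*$. It has the same non-zero eigenvalues as $j^*j$, namely the numbers $1/\lambda_k^\alpha$, and
\begin{equation}\label{eq:Ralpha}
(R_\alpha g,g)=\sup_{u\in\V}\{2(g,u)-Q_\alpha(u)\}.
\end{equation}
For $u\in H^1(\Omega)$, let $Hu$ be the harmonic function such that $u-Hu\in H_0^1(\Omega)$. The linear map $H$ preserves order, by the weak maximum principle. The next identity is a variational form of the resolvent formulas used in large coupling theory, see \cite{BD,BBBT}.

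\begin{lemma}\label{lem:D}
For every $g\in L^2(\Omega)$,
\begin{equation}\label{eq:D}
(D_\alpha g,g)=T_\alpha(Rg)=\sup_{u\in\V\setminus\{0\}}\frac{(g,Hu)^2}{Q_\alpha(u)}.
\end{equation}
Consequently:
\begin{enumerate}[label=\rm(\roman*)]
\item $D_\alpha$ is non-negative and non-increasing in $\alpha$;
\item if $|g|\leq g'$, then $(D_\alpha g,g)\leq(D_\alpha g',g')$;
\item if $g\in C_c(\Omega)$, then $(D_\alpha g,g)\leq C_g(\lambda_1-\lambda_1^\alpha)$;
\item if $(D_\alpha g,g)\to0$ for all $g\in C_c(\Omega)$, then $\eps(\alpha)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=Rg$. Since $\psi$ is an $H^1$-limit of functions in $C_c^\infty(\Omega)$, we may replace $u$ with $\psi-u$ in \eqref{eq:Ralpha}, giving $\psi$ the boundary value $0$. The expression to be maximized becomes $(g,\psi)+2\langle\dn\psi,u\rangle-Q_\alpha(u)$, which proves the first equality. The functional $\dn\psi$ vanishes on $H_0^1(\Omega)$, so that $\langle\dn\psi,u\rangle=\langle\dn\psi,Hu\rangle=-(g,Hu)$. Optimizing over the multiples of $u$ gives the second equality, and (i) follows.

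Property (ii) holds because $|Hu|\leq H|u|$ and $Q_\alpha(|u|)=Q_\alpha(u)$. Let $\varphi_1>0$ be the normalized first eigenfunction. If $g\in C_c(\Omega)$, then $|g|\leq C\varphi_1$. Hence (iii) follows from (ii) and from $(D_\alpha\varphi_1,\varphi_1)\leq1/\lambda_1^\alpha-1/\lambda_1$.

In (iv), the convergence extends to all $g\in L^2(\Omega)$ by density. Since $D_\alpha$ is compact, the functions $g\mapsto(D_\alpha g,g)$ are weakly continuous on the unit ball. They decrease to $0$, so they converge uniformly by Dini's theorem.
\end{proof}

\section{Quantitative estimates}

Our first estimate holds on every bounded domain. Its proof uses the classical Picone inequality.

\begin{proposition}\label{prop:outer}
Let $r:=2d^2/\alpha$ and let $R'$ be the inverse of the Dirichlet Laplacian on $\Omega':=\{x\colon\dist(x,\Omega)<2r\}$. Then, for all non-negative $g\in L^2(\Omega)$, extended by zero,
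\[
(R_\alpha g,g)\leq(R'g,g)+Cr\norm g^2.
\]
\end{proposition}

\begin{proof}
We may assume that $g\in C_c^\infty(\Omega)$ and $\norm g=1$. The function $\psi:=R'g$ is smooth, positive and superharmonic in $\Omega'$, and $\norm{\nabla\psi}\leq C$. We extend it by zero. Let $M$ be the operator of averaging over balls of radius $r$, and let $\Psi:=M\psi$. Near $\overline\Omega$ the function $\Psi$ is smooth and positive, and $-\Delta\Psi=Mg$. Since the spherical means of $\psi$ do not increase with the radius,
\[
|\nabla\Psi(x)|\leq\frac1{|B(x,r)|}\int_{\partial B(x,r)}\psi\dd\mathcal H^{d-1}\leq\frac dr\,\Psi(x)\qquad\text{for }x\in\overline\Omega.
\]
Let $X:=\nabla\Psi/\Psi$ and $u\in\V$. Then $2d|X|\leq\alpha$ on $\partial\Omega$, and
\[
\dive(u^2X)=2u\nabla u\cdot X-u^2|X|^2-u^2\frac{Mg}\Psi\leq|\nabla u|^2-u^2\frac{Mg}\Psi.
\]
By \eqref{eq:div},
\[
Q_\alpha(u)\geq\int_\Omega u^2\frac{Mg}\Psi\dx\geq\int_\Omega(2u-\Psi)Mg\dx\geq2(g,M\tilde u)-(g,M^2\psi).
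\]
Now $\norm{M^2\psi-\psi}\leq2r\norm{\nabla\psi}$, while $\norm{M\tilde u-\tilde u}\leq CrQ_\alpha(u)^{1/2}$ by \eqref{eq:transl}. Thus
\[
2(g,u)-Q_\alpha(u)\leq(R'g,g)+Cr\big(1+Q_\alpha(u)^{1/2}\big).
\]
In \eqref{eq:Ralpha} it is enough to consider those $u$ for which the left-hand side is non-negative. They satisfy $Q_\alpha(u)\leq2\norm u\leq CQ_\alpha(u)^{1/2}$, hence $Q_\alpha(u)\leq C$.
\end{proof}

The second estimate involves the energy near the boundary. The same quantity governs the stability of Dirichlet eigenvalues under perturbations of the domain, see Davies \cite{Davies}.

\begin{lemma}\label{lem:layer}
Assume that the first condition in \eqref{eq:density} holds, or that $d=2$ and $\Omega$ is simply connected or of class $C^0$. Then, for large $\alpha$ and $r:=1/\alpha$,
\[
T_\alpha(Rg)\leq C\int_{\{\delta<r\}}\big(|\nabla Rg|^2+r^2g^2\big)\dx\qquad\text{for all }g\in L^2(\Omega).
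\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:fried}
\int_{\{\delta<r\}}u^2\dx\leq Cr^2Q_\alpha(u)\qquad\text{for all }u\in\V.
\end{equation}
Under the first condition in \eqref{eq:density}, a fixed fraction of $B(x,2r)$ lies outside $\Omega$ whenever $\delta(x)<r$. Hence, for every $v\in L^2(\Omega)$,
\begin{equation}\label{eq:thick}
\int_{\{\delta<r\}}v^2\dx\leq Cr^{-d}\int_{\{|h|<2r\}}\norm{\tilde v(\cdot+h)-\tilde v}^2\dd h,
\end{equation}
and \eqref{eq:transl} gives \eqref{eq:fried}. In the planar cases, no circle $\Sigma=\partial B(x,s)$ with $x\in\partial\Omega$ and $s$ small is contained in $\Omega$. Every arc of $\Sigma\cap\Omega$ therefore ends on $\partial\Omega$, and for almost every $s$
\[
\int_{\Sigma\cap\Omega}u^2\dd\mathcal H^1\leq Cs^2\int_{\Sigma\cap\Omega}|\nabla u|^2\dd\mathcal H^1+Cs\sum_{\Sigma\cap\partial\Omega}u^2.
\]
We integrate over $s\in(0,2r)$, apply (F1) to $y\mapsto|y-x|$, and sum over $x$ in a maximal $r$-separated subset of $\partial\Omega$. This gives \eqref{eq:fried} again.

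Now let $\eta:=(1-\delta/r)_+$ and $u\in\V$. The function $(1-\eta)u$ belongs to $H_0^1(\Omega)$, since it vanishes continuously on $\partial\Omega$. Hence
\[
\langle\dn Rg,u\rangle=\int_{\{\delta<r\}}\big(\nabla Rg\cdot\nabla(\eta u)-g\eta u\big)\dx.
\]
By \eqref{eq:fried}, $\norm{\nabla(\eta u)}^2+r^{-2}\norm{\eta u}^2\leq CQ_\alpha(u)$. We conclude by the Cauchy--Schwarz inequality.
\end{proof}

In the plane, the energy in the layer is controlled by the size of its conformal preimage. The absorption in Step 2 below is in the spirit of Domar's lemma \cite{Domar}.

\begin{lemma}\label{lem:planar}
Let $U\subset\R^2$ be a bounded simply connected domain and let $\delta:=\dist(\cdot,\partial U)$. Let $r>0$, $0<\kappa\leq1$ and $A\geq1$. Assume that every conformal map $f$ of $\D$ onto $U$ satisfies
\begin{equation}\label{eq:area}
|\{\zeta\in\D\colon\delta(f(\zeta))<r\}|\leq A\big(r/\delta(f(0))\big)^\kappa.
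\end{equation}
Then $\int_{\{\delta<r\}}|\nabla\psi|^2\dx\leq CAr^\kappa\norm{\Delta\psi}^2$ for all $\psi\in H_0^1(U)$ with $\Delta\psi\in L^2(U)$, where $C$ depends only on $\kappa$ and $\diam U$.
\end{lemma}

\begin{proof}
Let $G$ be the Green function of $U$ and let $Z\subset\{\delta<r\}$ be compact. For $z\in U\setminus Z$ set
\[
\Phi(z):=\norm{\nabla G(z,\cdot)}_{L^2(Z)},\qquad s(z):=\dist(z,Z).
\]
The function $\Phi$ is continuous and subharmonic, being the norm of a harmonic map with values in a Hilbert space. It tends to $0$ at $\partial U$.

\smallskip\noindent\textbf{Step 1:} we claim that
\begin{equation}\label{eq:Phi}
\Phi^2\leq CA\big(r/\min\{\delta,s\}\big)^\kappa\quad\text{in }U\setminus Z.
\end{equation}
Choose $f$ with $f(0)=z$. By conformal invariance, $\Phi(z)^2=(2\pi)^{-2}\int_{f^{-1}(Z)}|\zeta|^{-2}$. By (F4), $|\zeta|\geq\frac1{16}\min\{1,s(z)/\delta(z)\}$ on $f^{-1}(Z)$. If $\delta(z)\geq2r$, then $s(z)\geq\delta(z)/2$ and \eqref{eq:Phi} follows from \eqref{eq:area}. If $\delta(z)<2r$, it follows from $\Phi(z)^2\leq C+C\log_+(\delta(z)/s(z))$.

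\smallskip\noindent\textbf{Step 2:} we claim that $N:=\sup s^{\kappa/2}\Phi$ satisfies $N^2\leq CAr^\kappa$. This supremum is finite: near $Z$ we use \eqref{eq:Phi}, and away from $Z$ the function $\Phi$ is bounded. Where $\delta\geq s$, \eqref{eq:Phi} gives $s^\kappa\Phi^2\leq CAr^\kappa$. At a point $z$ where $\delta<s$, the maximum principle in $U\cap B(z,s/2)$ and (F5) give
\[
\Phi\leq C(\delta/s)^{1/2}Ns^{-\kappa/2}\leq CN\delta^{\kappa/2}s^{-\kappa}.
\]
We multiply this by the square root of \eqref{eq:Phi} and get $s^\kappa\Phi^2\leq CN(Ar^\kappa)^{1/2}$. Hence $N^2\leq CAr^\kappa+CN(Ar^\kappa)^{1/2}$, which proves the claim. As $Z$ is arbitrary,
\begin{equation}\label{eq:green}
\int_{\{\delta<r\}\setminus B(z,t)}|\nabla_wG(z,w)|^2\dd w\leq CA(r/t)^\kappa\qquad\text{for all }z\in U,\ t>0.
\end{equation}

\smallskip\noindent\textbf{Step 3:} conclusion. By density we may assume that $g:=-\Delta\psi\in C_c^\infty(U)$. Then $\nabla\psi=\sum_tV_t$, where $t$ runs over the numbers $2^{-j}\diam U$, $j\geq1$, and
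\[
V_t(w):=\int_{\{t\leq|z-w|<2t\}}\nabla_wG(z,w)\,g(z)\dd z.
\]
The Cauchy--Schwarz inequality, Fubini's theorem and \eqref{eq:green} yield $\int_{\{\delta<r\}}|V_t|^2\leq CAr^\kappa t^{2-\kappa}\norm g^2$. It remains to sum the square roots of these bounds.
\end{proof}

To check \eqref{eq:area}, we note that by (F4)
\begin{equation}\label{eq:incl}
\{\delta\circ f<r\}\subset\big\{\zeta\colon(1-|\zeta|)|f'(\zeta)|<\vartheta|f'(0)|\big\},\qquad\vartheta:=4r/\delta(f(0)).
\end{equation}
For $F\in\Sch$ and $0<h\leq1$ we let
\[
I_\kappa(F):=\int_\D\big((1-|\zeta|)|F'(\zeta)|\big)^{-\kappa},\qquad
A_\kappa(F,h):=h^{1-\kappa}\int_0^{2\pi}|F'((1-h)e^{i\theta})|^{-\kappa}\dd\theta.
\]
By Chebyshev's inequality, the sets in \eqref{eq:incl} have area at most $\vartheta^\kappa I_\kappa(F)$, where $F=(f-f(0))/f'(0)$. We need bounds that are uniform in $F$, so we introduce
\[
\kappa_0:=\sup\{\kappa\in[0,1]\colon A_\kappa\text{ is bounded on }\Sch\times(0,1]\}.
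\]
If $A_{\kappa'}$ is bounded, then $\mathrm B(-\kappa')\leq1-\kappa'$, and H\"older's inequality gives $I_\kappa(F)\leq C\int_0^1h^{-\kappa/\kappa'}\dd h$ for $0<\kappa<\kappa'$. Therefore
\begin{equation}\label{eq:k0}
\kappa_0\leq\kappa_*,\qquad\text{and}\qquad\sup_{F\in\Sch}I_\kappa(F)<\infty\quad\text{for }0<\kappa<\kappa_0.
\end{equation}
The equality $\kappa_0=\kappa_*$ will be shown in the proof of Theorem \ref{thm:sharp}(c). That proof needs nearly extremal maps whose derivative is small along the relevant radii. We obtain them from the submultiplicativity of integral means, an idea that goes back to \cite{CJ,Mak}.

\begin{lemma}\label{lem:extremal}
Let $\kappa_0<\kappa<1$ and $\sigma:=(1-\kappa)/2$. There is a constant $C_\kappa$ with the following property. For every $N>0$ there exist $F\in\Sch$, $0<h<1/100$ and $2h$-separated angles $\theta_j\in[-\pi/2,\pi/2]$ such that
\begin{gather}
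\sum_jh^2l_j^{-\kappa}\geq N,\qquad\text{where }l_j:=h|F'((1-h)e^{i\theta_j})|,\label{eq:ext1}\\
|F'((1-y)e^{i\theta_j})|\leq C_\kappa y^\sigma\qquad\text{for all $j$ and all }y\in[h,1].\label{eq:ext2}
\end{gather}
\end{lemma}

\begin{proof}
Let $(F,h)$ maximize $A_\kappa$ on the compact set $\Sch\times[h_0,1]$, and let $A$ be the maximum. As $h_0\to0$ we have $A\to\infty$, and hence $h\to0$.

Let $y\in[h,1]$, $a=(1-y)e^{i\theta_0}$ and $\phi(\zeta)=(\zeta+a)/(1+\bar a\zeta)$. Let $F_a\in\Sch$ be the normalization of $F\circ\phi$, so that $F'(\phi(\zeta))=F'(a)F_a'(\zeta)(1+\bar a\zeta)^2$. If $\phi(\zeta)=(1-h)e^{i\theta}$ with $|\theta-\theta_0|\leq y$, then $|1+\bar a\zeta|\asymp1$ and $1-|\zeta|\asymp h/y$. By (F4), the integral of $|F'|^{-\kappa}$ over this arc is comparable to $h$ times its integral, with respect to hyperbolic area, over the hyperbolic $1$-neighbourhood of the arc. We change variables by the isometry $\phi$, and make the same comparison for $F_a$ and the circle of radius $1-h/y$. This gives
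\begin{equation}\label{eq:submult}
h^{1-\kappa}\int_{\theta_0-y}^{\theta_0+y}|F'((1-h)e^{i\theta})|^{-\kappa}\dd\theta
\leq C\frac{y^{2-\kappa}}{|F'(a)|^\kappa}A_\kappa(F_a,h/y)\leq CA\frac{y^{2-\kappa}}{|F'(a)|^\kappa}.
\end{equation}

Call an angle $\theta$ bad if $|F'((1-y)e^{i\theta})|>My^\sigma$ for some dyadic $y\in[h,1]$. For fixed $y$, such angles are covered by at most $C/y$ intervals of radius $y$ centred at some of them. By \eqref{eq:submult}, the bad angles contribute to $A_\kappa(F,h)$ at most
\[
CAM^{-\kappa}\sum_yy^{1-\kappa-\sigma\kappa}\leq A/2,
\]
provided that $M$ is large in terms of $\kappa$ only. After replacing $F(z)$ with $-F(-z)$ if necessary, the remaining angles in $[-\pi/2,\pi/2]$ contribute at least $A/4$. Let $\{\theta_j\}$ be a maximal $2h$-separated set of them. By (F4), we have \eqref{eq:ext2} and $\sum_jh^2l_j^{-\kappa}\geq cA$. It remains to take $h_0$ small.
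\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:D}(iii) and (iv), $\eps(\alpha)\to0$. For $\varphi\in E(\lambda_n)$ we have $\varphi=\lambda_nR\varphi$, so that $T_\alpha(\varphi)=\lambda_n^2(D_\alpha\varphi,\varphi)$. Lemma \ref{lem:pert} gives
\[
\frac1{\lambda_{n+i-1}^\alpha}-\frac1{\lambda_n}=\frac{\tau_i(\alpha)}{\lambda_n^2}\big(1+O(\eps(\alpha))\big).
\]
We multiply by $\lambda_n\lambda_{n+i-1}^\alpha=\lambda_n^2(1+O(\eps(\alpha)))$ and obtain \eqref{eq:main1}.

The substitution $u=v/\alpha$ shows that
\begin{equation}\label{eq:alphaT}
\alpha T_\alpha(\varphi)=\sup_{v\in\V}\Big\{2\langle\dn\varphi,v\rangle-\int_{\partial\Omega}v^2\ds-\frac1\alpha\int_\Omega|\nabla v|^2\dx\Big\},
\end{equation}
which increases to $J(\varphi)$. For $q=\alpha T_\alpha$, the inner supremum in \eqref{eq:minmax} is a continuous function of $V$ on a compact Grassmannian, and it increases to the corresponding function for $q=J$. For an increasing family of continuous functions on a compact space, the minima converge to the minimum of the limit. Hence $\alpha\tau_i(\alpha)\to\mu_i$, and \eqref{eq:main2} follows.

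Now assume \eqref{eq:density}. Lemma \ref{lem:layer} and Lemma \ref{lem:D}(iv) give $\eps(\alpha)\to0$, and so \eqref{eq:conv} holds. In view of \eqref{eq:main1}, it is enough to show that $T_\alpha(\varphi)\asymp\int_{\{\delta<r\}}|\nabla\varphi|^2\dx$ on $E(\lambda_n)$, where $r=1/\alpha$. By (F2) applied to $v^2$, we have $Q_\alpha(v)\leq C\int_{\R^d}(|\nabla v|^2+\alpha^2v^2)\dx$ for $v\in C_c^\infty(\R^d)$. Let $\hat\varphi$ be the Fourier transform of $\tilde\varphi$. Maximizing over such $v$, we get
\begin{equation}\label{eq:fourier}
T_\alpha(\varphi)\geq c\int_{\R^d}\frac{(|\xi|^2-\lambda_n)^2}{|\xi|^2+\alpha^2}|\hat\varphi|^2\dd\xi
\geq cr^2\int_{\R^d}\frac{(|\xi|^2-\lambda_n)^2}{|\xi|^2+1}|\hat\varphi|^2\dd\xi\geq cr^2\norm\varphi^2,
\end{equation}
where the last step uses that $E(\lambda_n)$ has finite dimension. We apply \eqref{eq:thick} to the derivatives of $\varphi$ and use \eqref{eq:fourier}:
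\[
\int_{\{\delta<r\}}|\nabla\varphi|^2\dx\leq C\int_{\R^d}\frac{|\xi|^4}{|\xi|^2+\alpha^2}|\hat\varphi|^2\dd\xi\leq CT_\alpha(\varphi)+Cr^2\norm\varphi^2\leq CT_\alpha(\varphi).
\]
Conversely, Lemma \ref{lem:layer} gives $T_\alpha(\varphi)\leq C\int_{\{\delta<r\}}|\nabla\varphi|^2\dx+o(r^2)\norm\varphi^2$, and the last term is absorbed by \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
The first claim follows from $0\leq1/\lambda_k^\alpha-1/\lambda_k\leq\eps(\alpha)$. Since $\eps$ is non-increasing, it suffices to prove the other ones for large $\alpha$.

(a) We use the notation of Proposition \ref{prop:outer} and a standard inward deformation. Cover $\partial\Omega$ with finitely many open balls $B_j$ such that, in $3B_j$, the set $\Omega$ is the region above a graph in the direction of a unit vector $\mathbf e_j$. Take $\chi_j\in C_c^\infty(2B_j)$ with $\chi_j\geq0$ and $\chi_j=1$ on $B_j$, and let
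\[
Y(x):=x+t\sum_j\chi_j(x)\mathbf e_j,\qquad t:=\omega(2r)+3r.
\]
For large $\alpha$ this is a diffeomorphism of $\R^d$, and $Y(\Omega')\subset\Omega$. Indeed, if $x\in\Omega$, we add the vectors $t\chi_j(x)\mathbf e_j$ one at a time. Each non-trivial step is a short upward move in $3B_j$, so it does not leave $\Omega$. If $x\in\Omega'\setminus\Omega$, then $x\in B_j$ for some $j$, and $x+t\mathbf e_j\in\Omega$ by the choice of $t$. We then add the other vectors as before.

Let $g\geq0$ with $\norm g=1$, and let $\psi=R'g$. The function $v:=\psi\circ Y^{-1}\in H_0^1(\Omega)$ satisfies $\norm{v-\psi}\leq Ct\norm{\nabla\psi}$ and $\norm{\nabla v}^2\leq(1+Ct)\norm{\nabla\psi}^2$. Hence
\[
(Rg,g)\geq2(g,v)-\norm{\nabla v}^2\geq(R'g,g)-Ct.
\]
Proposition \ref{prop:outer} gives $(D_\alpha g,g)\leq Ct$. By Lemma \ref{lem:D}(ii) and the concavity of $\omega$, this proves (a).

(b) Let $r=1/\alpha$. Consider first $U=\{|x_1|<a,\ \Gamma(x_1)<x_2<b\}$, with $\Gamma<b$ continuous on $[-a,a]$, and a conformal map $f$ onto $U$. Let $k$ be the convex map given by (F6), and let $p:=k'/f'$. Then $\re p>0$ and $|f'(0)/f'|\leq4|p/p(0)|$. For $t>0$, the harmonic function $\re\frac{2p}{p+t}$ is positive, and it is at least $1$ where $|p|\geq t$. The mean value property gives Kolmogorov's inequality
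\[
|\{\theta\colon|p((1-y)e^{i\theta})|\geq t\}|\leq4\pi|p(0)|/t.
\]
We take $t=y|p(0)|/(4\vartheta)$. It follows that the sets in \eqref{eq:incl} have area at most
\[
C\int_0^1\min\{1,\vartheta/y\}\dd y\leq C\vartheta\log\alpha,
\]
because $\vartheta\geq r/\diam U$. So Lemma \ref{lem:planar} applies to $U$ with $\kappa=1$ and $A=C\log\alpha$.

Now cover $\partial\Omega$ with finitely many open rectangles $B_j$ such that each $U_j:=\Omega\cap B_j$ has the above form in suitable coordinates. Take $\chi_j\in C_c^\infty(B_j)$ with sum $1$ near $\partial\Omega$. For $\psi=Rg$ we have $\chi_j\psi\in H_0^1(U_j)$ and $\norm{\Delta(\chi_j\psi)}\leq C\norm g$. Since $\dist(\cdot,\partial U_j)\leq\delta$ in $U_j$, we obtain $\int_{\{\delta<r\}}|\nabla\psi|^2\dx\leq Cr\log\alpha\,\norm g^2$. Lemma \ref{lem:layer} and \eqref{eq:D} give (b).

(c) Let $0<\kappa<\kappa_0$. By \eqref{eq:incl} and \eqref{eq:k0}, condition \eqref{eq:area} holds for $U=\Omega$, with $A$ independent of $r$. Lemmas \ref{lem:layer} and \ref{lem:planar} give $\eps(\alpha)\leq C\alpha^{-\kappa}$. The equality $\kappa_0=\kappa_*$ is proved below, without using this bound.
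\end{proof}

For the lower bounds, we fix $x_0\in\Omega$ and a smooth probability density $g_0$, radial about $x_0$ and supported in a small ball. Then $(g_0,Hu)=Hu(x_0)$, and Lemma \ref{lem:D} gives
\begin{equation}\label{eq:lower}
\lambda_1-\lambda_1^\alpha\geq c_\Omega\,\mathcal T(\alpha),\qquad\text{where}\quad
\mathcal T(\alpha):=T_\alpha(Rg_0)=\sup_{u\in\V\setminus\{0\}}\frac{Hu(x_0)^2}{Q_\alpha(u)}.
\end{equation}
By (F3), $Hu$ is the Perron solution with boundary datum $u$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(a)}]
We remove families of thin cones from a cube. Their density is the critical one in the homogenization of perforated domains \cite{CM}.

\smallskip\noindent\textbf{Step 1:} the domain. Fix cubes $P_k\subset\R^{d-1}$ of side $a_k$, whose concentric doubles $2P_k$ are disjoint and lie in $(1/4,3/4)^{d-1}$. For each $k$ we shall choose a height $t=t_k\leq a_k/10$ and a radius $w=w_k$, with $w/t$ smaller than a dimensional constant. Set
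\[
L:=\begin{cases}\log(t/w)&\text{if }d=3,\\1&\text{if }d\geq4,\end{cases}\qquad
\ell^{d-1}:=\frac{t^2w^{d-3}}L,\qquad\alpha_k:=\frac1{wL}.
\]
Both $w/\ell$ and $\ell/t$ tend to $0$ with $w/t$. Let $\Gamma(x')$ be the supremum of the functions $t(1-|x'-p|/w)_+$, over all $k$ and all $p\in\ell\mathbb Z^{d-1}\cap P_k$, and let
\[
\Omega:=\{(x',x_d)\in(0,1)^d\colon x_d>\Gamma(x')\},\qquad x_0:=(\tfrac12,\dots,\tfrac12).
\]
This is a $C^0$ domain, since $t_k\to0$. If $t_k=w_k^\gamma$ for all $k$, then each cone function has $C^{0,\gamma}$ seminorm at most $1$, and $\Omega$ is of class $C^{0,\gamma}$.

\smallskip\noindent\textbf{Step 2:} the test function. Fix $k$. Let $0\leq u\leq1$ be equal to $1$ on $P_k\times[t/8,4t]$ and supported in $2P_k\times[t/16,5t]$, with $|\nabla u|\leq C/t$. The cones of the $k$-th family have total area at most $C\ell^{1-d}w^{d-2}t=CwL/t$. Hence
\begin{equation}\label{eq:cones}
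Q_{\alpha_k}(u)\leq C/t.
\end{equation}

\smallskip\noindent\textbf{Step 3:} we claim that $Hu(x_0)\geq b_k>0$, with $b_k$ independent of all the $t_j$ and $w_j$. Let $y=(y',2t)$ with $y'\in\frac12P_k$, and let $Z:=\{|x'-y'|<t\}\times(t/8,4t)$. There are $N\asymp(t/\ell)^{d-1}$ lattice points $p$ with $|p-y'|\leq t/2$. The cylinders $\{|x'-p|\leq w/2\}\times[t/4,t/2]$ lie outside $\Omega$. Let $\mathfrak m$ be the normalized Lebesgue measure on their union.

The Newtonian potential of $\mathfrak m$ at any $x\in Z$ is at most $Ct^{2-d}$. Indeed, each of the boundedly many cylinders with $|p-x'|\leq d\ell$ contributes at most
\[
\frac C{Nt}\int_0^t(w+s)^{2-d}\dd s\leq\frac{Cw^{3-d}L}{Nt}\leq Ct^{2-d},
\]
and the other ones together contribute at most $Ct^{-d}\int_{B(x,Ct)}|x-z|^{2-d}\dd z\leq Ct^{2-d}$.

Let $v$ be $ct^{d-2}$ times the Green potential of $\mathfrak m$ in $Z$, extended by zero. For a small dimensional constant $c$ we have $v\leq1$, while $v(y)\geq c'>0$ by scaling. The function $v$ is continuous, it is subharmonic in $\Omega$, and $v\leq u$ on $\partial\Omega$. Therefore $Hu(y)\geq c'$.

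Thus $Hu\geq c'$ on the bottom of the box $\frac12P_k\times(2t,1)\subset\Omega$. The maximum principle in this box bounds $Hu$ from below at height $1/2$ above the centre of $P_k$, in terms of $a_k$ and $d$ only. Harnack's inequality gives the claim.

\smallskip\noindent\textbf{Step 4:} conclusion. By \eqref{eq:lower} and \eqref{eq:cones}, $\lambda_1-\lambda_1^{\alpha_k}\geq c_\Omega b_k^2t_k$. In the H\"older case we have $t_k=\alpha_k^{-\gamma}$ if $d\geq4$, and $t_k\asymp(\alpha_k\log\alpha_k)^{-\gamma}$ if $d=3$. We choose $w_k$ so small that $\alpha_k\geq k$ and $\rho(\alpha_k)\leq b_k^2/k$. In the $C^0$ case we take $t_k=a_k/10$, and $w_k$ so small that $\alpha_k\geq k$ and $\rho(\alpha_k)\leq b_k^2t_k/k$. The required inequalities then hold for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(b)}]
Let $\Omega$ be a Jordan domain which coincides with $\{x_2>-|x_1|^\gamma\}$ near the origin and is smooth elsewhere. At the origin it has a Dini-smooth corner of opening $2\pi$. Let $f$ be the conformal map onto $\Omega$ with $f(0)=x_0$ and $f(1)=0$. By (F7), $|f(e^{i\theta})|\leq C\theta^2$. For $u(x):=\max\{|x|,1/\alpha\}^{-1/2}$ we find
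\[
Hu(x_0)=\frac1{2\pi}\int_{-\pi}^\pi u(f(e^{i\theta}))\dd\theta\geq c\int_{\alpha^{-1/2}}^1\frac{\dd\theta}\theta\geq c\log\alpha,\qquad Q_\alpha(u)\leq C\alpha\log\alpha.
\]
The lower bound follows from \eqref{eq:lower}, and the upper bound from Theorem \ref{thm:rates}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}{\rm(c)} and of the equality $\kappa_0=\kappa_*$]
We identify $\R^2$ with $\mathbb C$.

\smallskip\noindent\textbf{Step 1:} an obstacle of bounded length. Fix $\kappa\in(\kappa_0,1)$ and $N>0$, and take $F$, $h$ and $\theta_j$ from Lemma \ref{lem:extremal}. Let $\Theta:=\bigcup_j[\theta_j-h,\theta_j+h]$, $q:=1+\sigma/3$ and
\[
W:=\Big\{se^{i\theta}\colon|\theta|<3,\ 0<s<(1-h)\big(1-\tfrac1{100}\dist(\theta,\Theta)^q\big)\Big\}.
\]
The outer boundary of $W$ has bounded length and lies in $\{|z|>0.9\}$. Let $z=(1-y)e^{i\theta}\in\overline W$ and $y_1:=y^{1/q}$. Then $y\geq h$ and $|\theta-\theta_j|\leq Cy_1$ for some $j$. By (F4) and \eqref{eq:ext2},
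\begin{equation}\label{eq:Fbdd}
|F'(z)|\leq C(y_1/y)^3|F'((1-y_1)e^{i\theta_j})|\leq CC_\kappa\,y_1^{3-3q+\sigma}=CC_\kappa.
\end{equation}

Let $\Xi:=1/F$. Since $|F(z)|\geq|z|/4$, we have $|\Xi(z)|\leq4/|z|$ and $|\Xi'(z)|\leq16|F'(z)|/|z|^2$. The function $\Xi(z)-1/z$ is holomorphic in $\D$, and it is bounded by $5$ by the maximum principle. Hence the curves $s\mapsto\Xi(se^{\pm3i})$ can meet the line $\{\re w=-200\}$ only for $s\leq1/195$. In this range their real part is strictly increasing, by Cauchy's estimate, so each curve crosses the line exactly once. It follows that
\[
O:=\{\re w\geq-200\}\setminus\Xi(W)
\]
is a closed Jordan domain which meets that line in a segment. It lies within distance $5$ of the sector $\{|\arg(-w)|\leq\pi-3\}$, and so it is contained in $\Pi:=[-200,5]\times[-40,40]$. By \eqref{eq:Fbdd}, its perimeter is at most a constant $\mathcal P_\kappa$ independent of $N$.

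Let $W':=W\cap\{|z|>1/100\}$. Then $\Xi(W')\subset B(0,105)\setminus O$ and $|\Xi(1/50)-50|\leq5$. The harmonic measure of $W'$ with pole $1/50$ has density at least $c_\kappa>0$ on the arcs $(1-h)e^{i\Theta}$. Indeed, fix a $C^{1,q-1}$ domain $W_0$ with $1\in\partial W_0$, contained in $\{se^{i\theta}\colon|\theta|<1,\ 1/2<s<1-|\theta|^q/100\}$. For every $\theta\in\Theta$ we have $(1-h)e^{i\theta}W_0\subset W'$. We then apply Harnack's inequality and Hopf's lemma (F8) to the Green function of $W'$.

\smallskip\noindent\textbf{Step 2:} the domain. Fix $\kappa_k\in(\kappa_0,1)$ decreasing to $\kappa_0$. Fix maps $L_k(w)=s_kw+\beta_k$, with $0<s_k<1$ and $\sum_ks_k\mathcal P_{\kappa_k}<\infty$, which send $[-200,200]^2$ onto disjoint squares in $[0,1/2]\times(0,1)$. We require these squares to have their left side on $\{x_1=0\}$ and to converge to the point $(0,1/2)$. Let $O_k$ be the obstacle of Step 1 for $\kappa=\kappa_k$ and for a number $N=N_k$ to be chosen. Then
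\[
\Omega:=(0,1)^2\setminus\bigcup_kL_k(O_k)
\]
is a Jordan domain with boundary of finite length. It contains the fixed domain $(0,1)^2\setminus\bigcup_kL_k(\Pi)$. We take $x_0=(3/4,1/2)$.

\smallskip\noindent\textbf{Step 3:} the test function. Fix $k$, and let $z_j:=(1-h)e^{i\theta_j}$ and $c_j:=1/(1+\alpha l_j)$. The discs $B(z_j,h/2)$ are disjoint, and $\partial W$ meets them in arcs of the circle $\{|z|=1-h\}$. We define $u$ on their images by
\[
u(L_k(\Xi(z))):=c_j\big(1-2|z-z_j|/h\big),\qquad z\in B(z_j,h/2),
\]
and we let $u=0$ elsewhere. By conformal invariance and the bound on $\Xi'$,
\[
Q_\alpha(u)\leq C\sum_jc_j^2(1+\alpha l_j)=C\sum_jc_j.
\]
The maximum principle in $L_k(\Xi(W'))\subset\Omega$ gives $Hu(L_k(\Xi(1/50)))\geq c\,c_{\kappa_k}h\sum_jc_j$. Harnack's inequality in the fixed domain of Step 2 transfers this bound to $x_0$. Hence there is $b_k>0$, independent of the sequence $(N_j)$, such that
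\[
\mathcal T(\alpha)\geq b_k\sum_j\frac{h^2}{1+\alpha l_j}\qquad\text{for all }\alpha\geq1.
\]
For $0<\kappa<1$ and $l>0$ we have $\int_0^\infty\alpha^{\kappa-1}(1+\alpha l)^{-1}\dd\alpha=\pi l^{-\kappa}/\sin(\pi\kappa)\geq l^{-\kappa}$, and the integral over $(0,1)$ is at most $1/\kappa$. Since $\sum_jh^2\leq1$, \eqref{eq:ext1} yields
\[
\int_1^\infty\alpha^{\kappa_k-1}\mathcal T(\alpha)\dd\alpha\geq b_k(N_k-1/\kappa_k).
\]
We choose $N_k$ so that the right-hand side is at least $k$. If $\mathcal T(\alpha)=O(\alpha^{-\kappa})$ for some $\kappa>\kappa_0$, the left-hand side would stay bounded as $k\to\infty$. Therefore
\begin{equation}\label{eq:limsup}
\limsup_{\alpha\to+\infty}\alpha^\kappa\mathcal T(\alpha)=+\infty\qquad\text{for every }\kappa>\kappa_0.
\end{equation}
Since $\kappa_0\leq\kappa_*$, this and \eqref{eq:lower} prove Theorem \ref{thm:sharp}(c).

\smallskip\noindent\textbf{Step 4:} we claim that $\kappa_0=\kappa_*$. Otherwise, pick $\kappa\in(\kappa_0,\kappa_*)$. Then $\mathrm B(-\kappa)<1-\kappa$, so $I_\kappa(F)$ is finite for each $F\in\Sch$. We apply this to the normalization of a conformal map $f$ onto $\Omega$ with $f(0)=x_0$. Near $\partial\Omega$, the function $Rg_0$ equals the Green function with pole $x_0$. By Lemma \ref{lem:layer}, conformal invariance and \eqref{eq:incl}, for large $\alpha$
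\[
\mathcal T(\alpha)\leq C\int_{\{\delta<1/\alpha\}}|\nabla Rg_0|^2\dx\leq C\,|\{\delta\circ f<1/\alpha\}|\leq C\alpha^{-\kappa}.
\]
This contradicts \eqref{eq:limsup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
By Theorem \ref{thm:rates}(a), $\eps(\alpha)\leq C/\alpha$. By \eqref{eq:D} and \eqref{eq:alphaT}, $J$ is finite on $E(\lambda_n)$, so that $\dn\varphi\in L^2(\partial\Omega)$ for $\varphi\in E(\lambda_n)$. Moreover, \eqref{eq:main1} becomes $\lambda_n-\lambda_{n+i-1}^\alpha=\tau_i(\alpha)+O(\alpha^{-2})$. Completing the square in \eqref{eq:alphaT}, we get
\[
J(\varphi)-\alpha T_\alpha(\varphi)=K_\alpha(\dn\varphi).
\]
The numbers $\mu_i-\alpha\tau_i(\alpha)$ are therefore non-negative. Taking traces, we see that their sum is $\sum_iK_\alpha(\dn\varphi_{n+i-1})$. This proves \eqref{eq:rem}. If $f\in H^{1/2}(\partial\Omega)$, then $\alpha K_\alpha(f)$ is clearly bounded. Conversely, if $\alpha K_\alpha(f)$ is bounded, the minimizers are bounded in $H^1(\Omega)$ and their traces converge to $f$, so $f\in H^{1/2}(\partial\Omega)$.

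\smallskip\noindent\textbf{Step 1:} upper bounds. Let $\Omega$ be of class $C^{1,\gamma}$ with $\gamma<1$. By (F8), $\dn\varphi$ is the restriction of some $f\in C^{0,\gamma}(\R^d)$. Let $r=1/\alpha$, and let $v(x)$ be the mollification of $f$ at scale $\delta(x)+r$, evaluated at $x$. Then $|v-f|\leq Cr^\gamma$ on $\partial\Omega$ and $|\nabla v|\leq C(\delta+r)^{\gamma-1}$. Hence
\[
K_\alpha(\dn\varphi)\leq Cr^{2\gamma}+Cr\int_0^1(s+r)^{2\gamma-2}\dd s,
\]
which gives the three stated orders.

Let $\Omega$ be convex. Write $\varphi=\psi_+-\psi_-$, where $\psi_\pm:=\lambda_nR(\varphi^\pm)$ and $\varphi^\pm$ are the positive and negative parts of $\varphi$. By (F8), $\psi_\pm\in H^2(\Omega)\cap H_0^1(\Omega)$, so the trace of $\nabla\psi_\pm$ is normal to $\partial\Omega$. Also, $\langle\dn\psi_\pm,u\rangle=-\lambda_n(\varphi^\pm,Hu)\leq0$ for $u\geq0$. Thus $\dn\psi_\pm=-|\nabla\psi_\pm|$, and $\dn\varphi$ is the trace of $|\nabla\psi_-|-|\nabla\psi_+|\in H^1(\Omega)$.

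\smallskip\noindent\textbf{Step 2:} lower bounds. Let $a_k\geq0$ with $\sum_ka_k\leq1$, and let $f'(z)=\exp(\sum_{k\geq1}a_kz^{2^k})$. Since $\re f'\geq c>0$, the map $f$ is a bi-Lipschitz $C^1$ diffeomorphism of $\overline\D$ onto its image. We translate it so that $U:=f(\D)\subset\{x_2>1\}$. We take $\Omega=U$ if $d=2$, and
\[
\Omega=\{(x_1,y)\in\R\times\R^{d-1}\colon(x_1,|y|)\in U\}\qquad\text{if }d\geq3.
\]
By uniqueness, both $\varphi_1>0$ and the minimizer for $K_\alpha(\dn\varphi_1)$ can be viewed as functions on $U$. Hence $K_\alpha(\dn\varphi_1)\asymp K_\alpha^\D(\dn\varphi_1\circ f)$, where $K_\alpha^\D$ is the same functional on the disc.

The positive function $v:=(x_2^{(d-2)/2}\varphi_1)\circ f\in H_0^1(\D)$ solves $\Delta v=bv$ with $b$ bounded. So $v\in C^{1,3/4}(\overline\D)$, and its normal derivative does not vanish, by Hopf's lemma. It follows that
\[
-\dn\varphi_1\circ f=p/|f'|\quad\text{on }\partial\D,\qquad\text{with }0<p\in C^{0,3/4}(\partial\D).
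\]
The square root of $K_\alpha^\D$ is a seminorm, and composition with a Lipschitz function increases it at most by the Lipschitz constant. Since $\log|f'|=\log p-\log(p/|f'|)$ and $\log p\in H^{1/2}(\partial\D)$, a computation with Fourier series gives
\[
\pi\sum_ka_k^2\frac{2^k}{2^k+\alpha}=K_\alpha^\D(\log|f'|)\leq CK_\alpha(\dn\varphi_1)+\frac C\alpha.
\]
If $a_k=c2^{-\gamma k}$, then $\Omega$ is of class $C^{1,\gamma}$. The left-hand side is then at least $c\alpha^{-2\gamma}$ for $\gamma<1/2$, and at least $c\alpha^{-1}\log\alpha$ for $\gamma=1/2$. For the last claim, choose increasing integers $k_j$ such that $\rho(2^{k_j})+2^{-k_j}\leq8^{-j}$. Let $a_{k_j}=2^{-j}$, and let $a_k=0$ otherwise. At $\alpha=2^{k_j}$ the left-hand side is at least $4^{-j}$. In each case \eqref{eq:rem} gives the required lower bound.
\end{proof}

\appendix

\section{Classical results used in the proofs}\label{sec:app}

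\begin{enumerate}[label=(F\arabic*)]
\item If $\pi\colon\R^d\to\R^{d-1}$ is $1$-Lipschitz and $w\geq0$ is a Borel function on $\partial\Omega$, then
$\int_{\R^{d-1}}\sum_{\partial\Omega\cap\pi^{-1}(y)}w\dd y\leq\int_{\partial\Omega}w\ds$ \cite[2.10.11]{Fed}.

\item If a measure $S$ satisfies $S(B(x,s))\leq Cs^{d-1}$ for all balls, then $\int|w|\ds\leq C'\int_{\R^d}|\nabla w|\dx$ for all $w\in C_c^\infty(\R^d)$ \cite{MZ}.

\item If $u\in H^1(\Omega)\cap C(\overline\Omega)$, then $Hu$ is the Perron solution with datum $u|_{\partial\Omega}$ \cite{AD}.

\item (Koebe \cite[Chapter 1]{Pom}.) The class $\Sch$ is compact, and $|z|/4\leq|F(z)|\leq|z|/(1-|z|)^2$ for $F\in\Sch$. If $f$ is univalent in $\D$, then
\[
\tfrac14(1-|z|^2)|f'(z)|\leq\dist(f(z),\partial f(\D))\leq(1-|z|^2)|f'(z)|.
\]
On a set of bounded hyperbolic diameter, $|f'|$ varies by a factor bounded independently of $f$. For $0<y\leq y_1\leq1$ we have $|f'((1-y)e^{i\theta})|\leq2(y_1/y)^3|f'((1-y_1)e^{i\theta})|$.

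\item (Beurling \cite[Chapter III]{GM}.) Let $U\subset\R^2$ be bounded and simply connected, and let $z\in U$. In $U\cap B(z,s)$, the harmonic measure of $U\cap\partial B(z,s)$ with pole $z$ is at most $C(\dist(z,\partial U)/s)^{1/2}$, with $C$ an absolute constant.

\item (Lewandowski, see \cite[Sections 2.5 and 2.6]{Dur}.) Let $f$ be univalent in $\D$, and assume that $\mathbb C\setminus f(\D)$ is a union of non-crossing half-lines. Then $\re(f'/k')>0$ for some univalent map $k$ with convex image. Every such $k$ satisfies $|k'|\geq|k'(0)|/4$.

\item (Warschawski \cite[Theorem 3.9]{Pom}.) Let $f$ map $\D$ conformally onto a Jordan domain with a Dini-smooth corner of opening $\pi\beta$, $0<\beta\leq2$, at $f(1)$. Then $|f(z)-f(1)|\asymp|z-1|^\beta$ near $z=1$.

\item On a bounded convex domain, $R$ maps $L^2$ into $H^2$ \cite[Theorem 3.2.1.2]{Gri}. On a $C^{1,\gamma}$ domain with $0<\gamma<1$, the Dirichlet eigenfunctions belong to $C^{1,\gamma}(\overline\Omega)$ \cite[Theorem 8.34]{GT}. On such a domain every positive harmonic function satisfies Hopf's inequality $v(x)\geq c\,v(x_0)\delta(x)$, with $c$ depending only on the domain and on $x_0$ \cite{AN}.
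\end{enumerate}

\end{document}
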